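\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{de}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathfrak{P}}

\title[The smallest model set containing a Meyer set]{The smallest model set containing a repetitive Meyer set: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Aujogue's theorem that one of the model multiple sets containing a repetitive Meyer multiple set of $\R^d$ lies inside all the others, and we recover his formula for it.
\end{abstract}

\maketitle

By a theorem of Meyer \cite{Me}, every Meyer set of $\R^d$ lies inside a model set. It then lies inside many of them, coming from cut \& project schemes (CPS) which may look unrelated, and one may ask whether there is a best choice. Aujogue \cite{A2} showed that there is one under a repetitivity assumption. This note gives a simpler proof of his result:

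\medskip

\textbf{Theorem.} \textit{Among the model sets containing a given repetitive Meyer set of $\R^d$ there is one, necessarily unique, which is contained in all the others.}

\medskip

We prove it for multiple sets and with an explicit formula (Theorem \ref{main}). The proof in \cite{A2}, the only one we know of, starts from a CPS built in \cite{A1} out of the dynamics of the hull. It normalizes a competing CPS in two stages, maps the first internal space onto the new one through a parametrization of the hull, and controls interiors with the open mapping theorem. We compare subsets of $\R^d$ instead of internal spaces. Closed windows are handled by one CPS which is written down directly. Interiors are handled by observing that the points coming from the interior of a window can be recognized within $\R^d$ (Lemma \ref{interior}). Existence is proved from scratch, Meyer's embedding included. The CPS of \cite{A1} enters only at the last step, where we check that the formula of \cite{A2}, which is phrased in terms of it, gives the same set.

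\section{Point patterns and cut \& project schemes}

We follow the conventions of \cite{A2}. Let $B_R$ be the closed ball of radius $R$ about $0$ in $\R^d$. A set $S\subseteq\R^d$ is \textbf{relatively dense} if $S+B_R=\R^d$ for some $R$. It is a \textbf{Meyer set} if in addition it is uniformly discrete and $S-S\subseteq S+F$ for some finite $F$. A \textbf{Meyer multiple set} is a finite family $\Lambda=(\Lambda_i)_{i\in I}$ of Meyer sets whose union, the \textbf{support}, is a Meyer set. Inclusions and equalities between such families are meant colorwise, that is, for each $i\in I$.

The \textbf{hull} of $\Lambda$ consists of the families which agree on each ball $B_R$ with some translate of $\Lambda$. One calls $\Lambda$ \textbf{repetitive} if for every $R$ the vectors $t$ with $(\Lambda-t)\cap B_R=\Lambda\cap B_R$ form a relatively dense set. This is the classical equivalent form of the minimality of the hull, see \cite{LP} and \cite[Section 1]{A1}.

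A \textbf{CPS} is a triple $(H,\Gamma,s)$, where $H$ is a $\sigma$-compact locally compact Abelian group (not necessarily metrizable), $\Gamma$ is a countable subgroup of $\R^d$, and $s:\Gamma\to H$ is a morphism with dense range whose graph $\mathcal G(s)=\{(s(\gamma),\gamma)\mid\gamma\in\Gamma\}$ is discrete and co-compact in $H\times\R^d$. For $V\subseteq H$ we write
\[
\PP_H(V):=\{\gamma\in\Gamma\mid s(\gamma)\in V\}.
\]
If $V$ is compact then $\PP_H(V)$ meets each ball in a finite set. A \textbf{window} is a family $(W_i)_{i\in I}$ of non-empty compact subsets of $H$ which are \textbf{topologically regular}: each $W_i$ is the closure of its interior $\mathring W_i$.

\begin{de}\label{model}
A family $(\Delta_i)_{i\in I}$ is a model multiple set if, for some CPS and some window,
\[
\PP_H(\mathring W_i)\subseteq\Delta_i\subseteq\PP_H(W_i)\qquad\text{for all } i\in I.
\]
\end{de}

Such a family is automatically a Meyer multiple set \cite{Mo}. Model sets are the case of a single color.

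\section{Construction of a scheme}

Fix a Meyer multiple set $\Lambda$, with support $S$, and let $\Gamma$ be the group generated by $S$. Let $\beta:\R^d\to K$ be the Bohr compactification of $\R^d$. Thus $K$ is a compact Abelian group, and every continuous morphism from $\R^d$ to a compact Abelian group is of the form $\psi\circ\beta$ with $\psi$ a continuous morphism.

The next construction combines two known ones. Its Euclidean part is the almost linear address map of Lagarias \cite{La}, which we obtain by Hyers' doubling argument \cite{Hy}. Adjoining $K$ to an internal space is done in \cite{LLRSS,RS}, and gives the universal CPS of Lenz, Richard and Strungaru \cite[Section 3]{LRS}.

\begin{prop}\label{scheme}
There is a CPS $(H,\Gamma,s)$, with $H$ a closed subgroup of some $\R^n\times K$, such that $s$ has second coordinate $\beta|_\Gamma$ and the sets $W_i:=\overline{s(\Lambda_i)}$ are compact.
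\end{prop}

\begin{proof}
Let $p(x)$ be a point of $S$ nearest to $x\in\R^d$, so that $|p(x)-x|\le r$ for a fixed $r$. Since $S-S-S\subseteq S+F+F$, all the defects
\[
p(x+y)-p(x)-p(y)
\]
belong to the finite set $E:=(S-S-S)\cap B_{3r}$. For $x\in S$ and an integer $k>|x|$, the point $x=p(x)$ differs from $k\,p(x/k)$ by a sum of elements of $E$. So $\Gamma$ is generated by the finite set $E\cup p(B_1)$, and there is an isomorphism $\phi:\Gamma\to\Z^n$.

The map $f:=\phi\circ p:\R^d\to\R^n$ is bounded on bounded sets and satisfies $|f(x+y)-f(x)-f(y)|\le c$ for a constant $c$. Consecutive terms of the sequence $2^{-k}f(2^kx)$ thus differ by at most $2^{-k-1}c$. Its limit $L(x)$ exists, is additive in $x$, and satisfies $|L-f|\le c$. Define
\[
s(\gamma):=\big(\phi(\gamma)-L(\gamma),\,\beta(\gamma)\big),\qquad H:=\overline{s(\Gamma)}\subseteq\R^n\times K .
\]
On $S$ we have $\phi=f$, so $\overline{s(S)}$ and the $W_i$ are compact.

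If $\gamma$ and $\phi(\gamma)-L(\gamma)$ stay bounded then so does $\phi(\gamma)\in\Z^n$, which leaves finitely many $\gamma$. Hence $\mathcal G(s)$ is discrete. Finally let $Q$ be a compact neighborhood of $0$ in $H$. Given $(h,t)\in H\times\R^d$, choose $\gamma\in\Gamma$ with $h-s(\gamma)\in Q$ and put $\gamma':=\gamma+p(t-\gamma)$. Then $(h,t)-(s(\gamma'),\gamma')$ lies in the compact set $(Q-\overline{s(S)})\times B_r$. Hence $\mathcal G(s)$ is co-compact.
\end{proof}

To state the formula of \cite{A2} we have to recall the CPS in which it is written. Let $\Lambda$ be repetitive. Two elements $\Lambda',\Lambda''$ of its hull are \textbf{strongly regionally proximal} \cite{BK}, written $\Lambda'\sim\Lambda''$, if for every $R$ there are $\Lambda^1,\Lambda^2$ in the hull and $t\in\R^d$ such that on $B_R$
\begin{equation}\label{srp}
\Lambda'=\Lambda^1,\qquad \Lambda''=\Lambda^2,\qquad \Lambda^1-t=\Lambda^2-t .
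\end{equation}
Let $\mathsf H$ be the quotient by $\sim$ of the space of elements of the hull supported in $\Gamma$, two of which are close when they agree on a large ball. By \cite{A1} (see \cite[Theorem 2.2]{A2}), $\mathsf H$ is the internal space of a CPS with structure group $\Gamma$ and morphism $\gamma\mapsto[\Lambda+\gamma]$, the sets $\mathsf W_i:=-\{[\Lambda']\mid 0\in\Lambda'_i\}$ form a window, and
\begin{equation}\label{union}
\PP_{\mathsf H}(\mathsf W_i)=\bigcup_{\Lambda'\sim\Lambda}\Lambda'_i .
\end{equation}
These objects are needed only for part $(ii)$ below, whose statement refers to them.

\section{The theorem and its proof}

\begin{theo}\label{main}
Let $\Lambda$ be a repetitive Meyer multiple set of $\R^d$. With the CPS and the sets $W_i$ of Proposition \ref{scheme}, put
\[
\underline\Lambda_i:=\Lambda_i\cup\PP_H(\mathring W_i).
\]

$(i)$ The family $\underline\Lambda$ is a model multiple set, and every model multiple set $\Delta$ with $\Lambda\subseteq\Delta$ satisfies $\Lambda\subseteq\underline\Lambda\subseteq\Delta$.

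$(ii)$ For each $i\in I$ one also has $\underline\Lambda_i=\Lambda_i\cup\PP_{\mathsf H}(\mathring{\mathsf W}_i)$.
\end{theo}

The two parts together give \cite[Theorem 3.1]{A2}. The proof treats one color at a time, so we fix $i\in I$ and write $A:=\Lambda_i$ and $W:=W_i$. Two standard facts used on the way are proved in Section \ref{facts}.

\medskip

\textbf{Step 1: The window is topologically regular.} For $R$ so large that $A\cap B_R\neq\emptyset$, consider
\[
D_R:=\{t\in\R^d\mid (A\cap B_R)+t\subseteq A\}\subseteq A-A,\qquad C_R:=\overline{s(D_R)}\subseteq W-W .
\]
By repetitivity $D_R$ is relatively dense, so the compact set $C_R$ has non-empty interior (Lemma \ref{dense}). The sets $C_R$ decrease as $R$ grows, and
\begin{equation}\label{return}
s(a)+C_R\subseteq W\qquad\text{for } a\in A\cap B_R .
\end{equation}
Any $w$ in $C:=\bigcap_R C_R$ therefore satisfies $s(A)+w\subseteq W$, and so $W+w\subseteq W$. By Lemma \ref{shift},
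\begin{equation}\label{period}
W+w=W\qquad\text{for all } w\in C .
\end{equation}
By compactness some point $w$ lies in the closure of $\mathring C_R$ for every $R$, and in particular in $C$. Let $W^*$ be the closure of $\mathring W$. By \eqref{return} we have $s(a)+w\in W^*$ for all $a\in A$. Thus $W=W+w\subseteq W^*$, and $W$ is topologically regular. Since $A\subseteq\PP_H(W)$, it follows that $\underline\Lambda$ is a model multiple set.

\medskip

\textbf{Step 2: Comparing closed windows.} This is where the factor $K$ is used.

\begin{lem}\label{closed}
Let $(H',\Gamma',s')$ be a CPS and $V\subseteq H'$ be compact. If $A\subseteq\PP_{H'}(V)$ then $\PP_H(W)\subseteq\PP_{H'}(V)$.
\end{lem}

\begin{proof}
In the compact group $T:=(H'\times\R^d)/\mathcal G(s')$, let $j(x)$ be the class of $(0,x)$ and let $Z$ be the image of $(-V)\times\{0\}$. Then $Z$ is compact and $j^{-1}(Z)=\PP_{H'}(V)$. As $j$ factors through $\beta$, there is a continuous $\Psi:H\to T$ with $j=\Psi\circ s$ on $\Gamma$. It sends $s(A)$, and hence $W$, into $Z$. So $s(x)\in W$ implies $j(x)\in Z$.
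\end{proof}

\textbf{Step 3: Passing to interiors.} The second condition in the next lemma involves only the set $\PP_{H'}(V)$, and not the CPS which produces it.

\begin{lem}\label{interior}
Let $(H',\Gamma',s')$ be a CPS, $V\subseteq H'$ be compact and $x\in\R^d$. Then $x\in\PP_{H'}(\mathring V)$ if and only if
\[
x+D-D\subseteq\PP_{H'}(V)\qquad\text{for some relatively dense set } D\ni 0 .
\]
Consequently, an inclusion $\PP_{H_1}(V_1)\subseteq\PP_{H_2}(V_2)$, for any two CPS and compact $V_1,V_2$, implies $\PP_{H_1}(\mathring V_1)\subseteq\PP_{H_2}(\mathring V_2)$.
\end{lem}

\begin{proof}
If $s'(x)\in\mathring V$, take an open $U\ni0$ with $s'(x)+U-U\subseteq V$. The set $D:=\PP_{H'}(U)$ is as required, by Lemma \ref{dense}.

Conversely let $D$ be given. Since $0\in D$ we have $x\in x+D\subseteq\PP_{H'}(V)$. So $x$ and $D$ lie in $\Gamma'$, and $M:=\overline{s'(D)}\subseteq V-s'(x)$ is compact. By Lemma \ref{dense} it has an interior point, so $M-M$ is a neighborhood of $0$. As $V$ is closed it contains $s'(x)+M-M$, and thus $s'(x)\in\mathring V$.
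\end{proof}

Now let $\Delta\supseteq\Lambda$ be a model multiple set, with CPS $(H',\Gamma',s')$ and window $(V_i)_{i\in I}$. Then $A\subseteq\Delta_i\subseteq\PP_{H'}(V_i)$, so Lemmas \ref{closed} and \ref{interior} give
\[
\PP_H(\mathring W)\subseteq\PP_{H'}(\mathring V_i)\subseteq\Delta_i .
\]
Hence $\underline\Lambda_i\subseteq\Delta_i$, and part $(i)$ is proved.

\medskip

\textbf{Step 4: Recovering Aujogue's formula.} By Lemma \ref{interior}, part $(ii)$ will follow from $\PP_H(W)=\PP_{\mathsf H}(\mathsf W_i)$. The inclusion $\subseteq$ is Lemma \ref{closed}. For the other one we take, in view of \eqref{union}, some $\Lambda'\sim\Lambda$ and $x\in\Lambda'_i$, and show that $x\in\PP_H(W)$. We translate the relation $\sim$ into differences of return vectors, in the spirit of Veech \cite{Ve}.

Fix $R$ as in Step 1, then $\rho$ with $D_R+B_\rho=\R^d$, and then $R'\ge\max(|x|,R+\rho)$. Apply \eqref{srp} to the pair $\Lambda,\Lambda'$ on the ball $B_{R'}$. These conditions involve only bounded parts of $\Lambda^1$ and $\Lambda^2$, which we may therefore take to be translates $\Lambda-a$ and $\Lambda-b$. They give
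\[
a\in D_R,\qquad x+b\in A,\qquad (A-a-t)\cap B_{R'}=(A-b-t)\cap B_{R'} .
\]
Choose $u\in B_\rho$ with $a+t+u\in D_R$. The set $(A\cap B_R)+u$ lies in $(A-a-t)\cap B_{R'}$, hence in $A-b-t$. So $b+t+u\in D_R$ as well, and
\[
x=(x+b)-a+(a+t+u)-(b+t+u)\in A-D_R+D_R-D_R .
\]
Thus $x\in\Gamma$ and $s(x)\in W-C_R+C_R-C_R$ for every large $R$. As the compact sets $W\times C_R\times C_R\times C_R$ decrease, we get $s(x)\in W-C+C-C$, and this set equals $W$ by \eqref{period}. The proof of Theorem \ref{main} is complete. \qed

\section{On relative density and compact sets}\label{facts}

Both lemmas of this section are known, and we prove them for completeness. For the first see \cite[Proposition 2.10]{HR}. The second is also used in \cite[Lemma 3.4]{A2}, an argument adapted there from Schlottmann \cite{Sch}.

\begin{lem}\label{dense}
Let $(H,\Gamma,s)$ be any CPS.

$(i)$ If $U\subseteq H$ is open and non-empty then $\PP_H(U)$ is relatively dense.

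$(ii)$ If $D\subseteq\Gamma$ is relatively dense and $M:=\overline{s(D)}$ is compact then $\mathring M\neq\emptyset$.
\end{lem}

\begin{proof}
$(i)$ Take a compact $Q$ and a radius $r$ with $\mathcal G(s)+Q\times B_r=H\times\R^d$. Decomposing the points $(0,t)$ gives $\PP_H(-Q)+B_r=\R^d$. As $s(\Gamma)$ is dense, $-Q\subseteq U+s(F)$ for some finite $F\subseteq\Gamma$. Hence $\PP_H(U)+F+B_r=\R^d$.

$(ii)$ Let $D+B_r=\R^d$ and let $Q$ be a compact neighborhood of $0$. Each point of $\PP_H(Q)$ is the sum of a point of $D$ and a point of the finite set $F:=\PP_H(Q-M)\cap B_r$. So the closed set $M+s(F)$ contains $s(\Gamma)\cap Q$, and therefore $\mathring Q$. A finite union of closed sets with empty interior has empty interior, so $\mathring M\ne\emptyset$.
\end{proof}

\begin{lem}\label{shift}
Let $V$ be a non-empty compact subset of a Hausdorff Abelian topological group. If $V+w\subseteq V$ then $V+w=V$.
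\end{lem}

\begin{proof}
We have $V+kw\subseteq V$ for all integers $k\geq0$, so the sequence $(kw)_{k\geq 0}$ stays in the compact set $V-V$ and has a cluster point. Taking differences, each neighborhood of $0$ contains some $kw$ with $k\ge1$. Thus $-w$ lies in the closure of $\{kw\mid k\ge0\}$, and $V-w\subseteq V$ because $V$ is closed.
\end{proof}

\end{document}
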